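\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{prop}{Proposition}[subsection]
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{theoi}{Theorem}

\newcommand{\PP}{\mathbb{P}^{n+1}}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\V}{\mathbb V}
\newcommand{\OO}{\mathcal O}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\h}{\mathfrak h}
\newcommand{\dd}{\mathrm d}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Def}{Def}

\newenvironment{prv}{\par\noindent{\bf Proof:}}{\hfill$\Box$\par\medskip}

\begin{document}
\title[Infinitesimal Torelli for hypersurfaces with simple singularities]{An elementary proof of the infinitesimal Torelli theorem for hypersurfaces with simple singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

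\begin{abstract}
Let $n\ge 2$ be even. Eyssidieux and M\'egy proved an infinitesimal Torelli theorem along the isosingular strata of the space of hypersurfaces of degree $d$ in $\PP$ with A-D-E singularities, for $d$ large with respect to the total Tjurina number. We give a short proof that uses neither Hodge modules nor mixed Hodge theory. It consists in differentiating a rational integral, lowering the order of a pole, and applying Macaulay's theorem to a smooth hyperplane section. It applies for all $d\ge n+2$, at every hypersurface whose singularities are versally deformed by the linear system.
\end{abstract}

\maketitle

In even dimension, a simple singularity has finite monodromy. The variation of Hodge structure of a family of hypersurfaces therefore survives, after a finite covering, when the fibres acquire such singularities. Following an idea of Carlson and Toledo, Simpson \cite{Sim} and M\'egy \cite{Me} used this to produce variations of Hodge structure over projective manifolds. Eyssidieux and M\'egy \cite{EM} then proved an infinitesimal Torelli theorem for the extended period map, with a view to the Shafarevich conjecture. The purpose of this article is to prove their theorem by classical means.

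We first recall the construction. Fix an even integer $n\ge2$ and a degree $d\ge n+2$, and put $A=\C[x_0,\dots,x_{n+1}]$. Let $U\subset\mathbb P(A_d)$ be the open set of those $[f]$ for which $X_f=\{f=0\}$ has only simple (A-D-E) singularities. Denote by $J$ the Jacobian ideal of $f$, by $\Sigma\subset\PP$ the finite scheme it defines, and by $I\supset J$ the saturated homogeneous ideal of $\Sigma$. The length of $\Sigma$ is the total Tjurina number $\tau(f)$. Let $U(k)\subset U$ be the open set where $\tau\le k$.

The primitive cohomology of the smooth hypersurfaces forms a polarized variation of Hodge structure $\V$ of weight $n$ on $U(0)$, with monodromy group $\Gamma$ and period domain $\D$. Choose a torsion-free normal subgroup $\Gamma'\subset\Gamma$ of finite index and put $G=\Gamma/\Gamma'$. Let $U'(0)\to U(0)$ be the corresponding Galois covering and $U'$ the normalization of $U$ in it. The stack of \cite{EM} is $\wt U=[U'/G]$, and $\wt{U(k)}$ is its part over $U(k)$. The period map extends to $p:\wt U\to[\Gamma\backslash\D]$; we recall why in \ref{local}, at the points that concern us. The \emph{strata} are the reduced substacks $\wt{U(k)}-\wt{U(k-1)}$.

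We call $[f]\in U$ \emph{transversal} if the evaluation map $A_d\to H^0(\OO_\Sigma(d))$ is surjective. Let $s_k$ be the least integer $s\ge0$ such that $H^1(\PP,\mathcal I(s))=0$ for every ideal sheaf $\mathcal I$ of colength at most $k$ which is, at each point of its cosupport, the Jacobian ideal of a simple singularity. This vanishing persists in higher degrees, so all points of $U(k)$ are transversal when $d\ge s_k$.

\begin{theoi}\label{main}
Let $n\ge2$ be even and $d\ge n+2$. The action of $PGL(n+2)$ on $U$ lifts to $\wt U$ and preserves each $\wt{U(k)}$. At a point of $\wt U$ lying over a transversal $[f]$, the stratum is smooth, and the kernel of the differential of the restriction of $p$ to the stratum is the tangent space of the $PGL(n+2)$-orbit.

In particular this holds at every point of $\wt{U(k)}$ if $d\ge\max(n+2,s_k)$.
\end{theoi}

The main theorem of \cite{EM} is the same conclusion for $d\ge n+3+s_k$, so it is contained in Theorem \ref{main}. The new bound also admits quartic surfaces, which the old one excludes. For $k=0$ one recovers a theorem of Griffiths \cite{Gr69}.

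The proof in \cite{EM} has three stages. Saito's Hodge modules are used to compare the limit Hodge structure with $H^{n+1}(\PP-X_f)$. The results of Dimca, Saito and Wotzlaw \cite{DS06,DSW} then describe two steps of the Hodge filtration of that group, together with the Gauss--Manin connection. Finally, a duality theorem for $I/J$ is extracted from a Koszul spectral sequence. The later treatments of the nodal case by Wang \cite{Wa}, who extends Zhao's work on surfaces, and by Kim and Tenie \cite{KT} also rest on \cite{DSW}.

We never put a Hodge structure on the cohomology of $X_f$ or of its complement. Let $e=d-n-2$, and let $g\in I_d$ represent a tangent vector to the stratum that is killed by $\dd p$. We show successively that:
\begin{enumerate}[(a)]
\item for each $a\in A_e$, some form $(ag+bf)\Omega/f^2$ is exact on $\PP-X_f$ (Section \ref{sec2});
\item this exactness forces $ag\in J$ (Section \ref{sec4});
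\item the inclusion $gA_e\subset J$ forces $g\in J$ (Section \ref{sec3}).
\end{enumerate}
Besides the classical facts needed to define $p$ and the strata, the inputs are the residue isomorphism for smooth hypersurfaces, Grothendieck's algebraic de Rham theorem, and Macaulay's theorem.

Several of the devices have been used before. Step (b) is Griffiths' reduction of the pole order \cite{Gr69}. Its local ingredient is the computation by which Dimca \cite{Di90}, Dimca and Sticlaru \cite[Thm.~2.4]{DSt}, and Dimca and Saito \cite[Thm.~5.3]{DS12} control the first differential of the pole order spectral sequence; we carry it out directly. In step (c), the cross-multiplication and the descent on the degree are those of Wang \cite[\S2]{Wa}, who concludes with a bound on the syzygies of nodal hypersurfaces. We conclude on a hyperplane section instead. Working modulo $n+1$ of the partial derivatives is standard, see \cite{dPW,Di13}. What is new is the direct passage (a), and the observation that these computations then suffice.

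\section{The orbifold $\wt U$ and the action of $PGL(n+2)$}\label{sec1}

This section sets up the objects of the theorem. The local description (\ref{local}) is that of \cite{Me,EM}, and we derive it from the classical theory. The action is lifted in (\ref{action}). Since $U'\to\wt U$ is \'etale, we work on $U'$ throughout.

\subsection{Local structure at a transversal point}\label{local}

Let $[f]\in U$ and $k=\tau(f)$. We use two standard facts.

First, near the singular points of $X_f$, the universal hypersurface is induced from the miniversal deformations by a map of germs
\[\lambda:(U,[f])\to\prod_{P\in\Sigma}\Def(X_f,P).\]
Its differential is the evaluation map $A_d/\C f\to H^0(\OO_\Sigma(d))$, whose kernel is $I_d/\C f$ \cite[Ch.~6]{Lo}.

Second, take the sum of the root systems of the singular points, with Weyl group $W$ acting on $\h\simeq\C^k$. By the theorems of Arnold and Brieskorn \cite{AGV,Bri,Slo}, the target of $\lambda$ is the germ $(\h/W,0)$. The singularities over the class of $y\in\h$ are given by the irreducible components of the system of roots vanishing at $y$. As $n$ is even, the sum of the Milnor lattices is the root lattice, up to the sign of the form. The monodromy acts on it through the group $W$ of the covering $\h\to\h/W$, by the reflection representation.

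For $t\in U'$ we write $X_t$ for the corresponding hypersurface.

\begin{prop}\label{chart}
Let $z\in U'$ lie over a transversal $[f]$. Then $U'$ is smooth at $z$. Let $N$ be a small ball around $z$, and $N^\circ\subset N$ the part over $U(0)$.
\begin{enumerate}[\rm(i)]
\item Outside an analytic subset of codimension $\ge2$ of $N$, the hypersurface $X_t$ is smooth or has a single singular point, which is a node.
\item The local system $\V$ is constant on $N^\circ$, and the period map extends to a holomorphic map $N\to\D$.
\item The reduced preimage $Z'\subset U'$ of $U(k)-U(k-1)$ is smooth at $z$, and the projection to $U$ identifies $T_zZ'$ with $I_d/\C f$.
\end{enumerate}
\end{prop}

\begin{prv}
Transversality says that $\lambda$ is a submersion, so locally $U=S\times\h/W$ with $S=\lambda^{-1}(0)$ smooth. The root lattice is nondegenerate, so it spans an orthogonal summand of the primitive cohomology of a nearby smooth fibre. By the Picard--Lefschetz formula, the local monodromy is trivial on the complementary summand. The local monodromy group is therefore $W$. Being finite, it meets $\Gamma'$ trivially. Hence $U'\to U$ is the map $S\times\h\to S\times\h/W$ near $z$, and $\V$ is constant on $N^\circ$.

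A point of $\h$ on exactly one mirror gives a single node, whence (i). A period map with trivial monodromy on the complement of a proper analytic subset of a manifold extends holomorphically, with values in $\D$ \cite[\S9]{Gr70}, whence (ii). The roots vanishing at $y$ have rank $k$ only if $y=0$. Thus $Z'=S\times\{0\}$ locally, whence (iii).
\end{prv}

\subsection{Lifting the action}\label{action}

\begin{prop}\label{lift}
The action of $PGL(n+2)$ on $U$ lifts to an action on $U'$ that commutes with $G$. The period map $U'(0)\to\Gamma'\backslash\D$ is invariant under this action.
\end{prop}

\begin{prv}
Fix a base point $\eta\in U(0)$. Consider the covering space of $U(0)$ formed by the pairs $(t,\mu)$, where $\mu:\V_t\to\V_\eta$ is an isomorphism of $\Q$-vector spaces. The group $PGL(n+2)$ acts on the universal hypersurface, hence on this covering space. The action commutes with that of $\Gamma$ on $\mu$, and it does not change the filtration $\mu(F^\bullet_t)$.

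Being connected, $PGL(n+2)$ preserves the component of $(\eta,\mathrm{id})$, which is the Galois covering with group $\Gamma$. Dividing by $\Gamma'$ gives an action on $U'(0)$ that commutes with $G$ and leaves the period map invariant. It is algebraic, since a continuous lift of a morphism to a finite \'etale covering is a morphism. It extends to $U'$ because $PGL(n+2)\times U'$ is normal and $U'\to U$ is finite.
\end{prv}

\section{The extended periods as rational integrals}\label{sec2}

Keep the notation of Proposition \ref{chart}. Let $H$ be the space of flat sections of $\V_\C$ on $N^\circ$. The extended period map provides a holomorphic subbundle $F^n\subset H\otimes\OO_N$. We find a frame of this bundle (\ref{frame}) and differentiate its periods (\ref{diff}).

Choose equations $f_t$ of $X_t$ that are holomorphic in $t\in N$, with $f_z=f$. Put
\[\E=\sum_{i=0}^{n+1}x_i\partial_i,\qquad \dd x=\dd x_0\wedge\dots\wedge\dd x_{n+1},\qquad \Omega=\iota_\E\,\dd x .\]
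For $t\in N^\circ$, the residue is a flat isomorphism $H^{n+1}(\PP-X_t,\C)\to\V_{t,\C}$, and
\[a\longmapsto\omega_a(t)=\Res\frac{a\,\Omega}{f_t}\]
is an isomorphism from $A_e$ onto $F^n_t=H^0(X_t,\Omega^n_{X_t})$ \cite{Gr69}, \cite[Ch.~6]{Vo}.

\subsection{Extension of the holomorphic $n$-forms}\label{frame}

The next lemma reflects the familiar fact that rational singularities do not affect $H^{n,0}$. It is enough to check it at a node.

\begin{lem}\label{ext}
The map $a\mapsto\omega_a$ extends to an isomorphism $A_e\otimes\OO_N\to F^n$.
\end{lem}

\begin{prv}
Since the extended period map takes values in $\D$, the polarization defines a continuous hermitian metric on $F^n$ over all of $N$. For $t\in N^\circ$ it is given by $\|\omega_a(t)\|^2=\bigl|\int_{X_t}\omega_a\wedge\overline{\omega_a}\bigr|$, and the integrand is a constant multiple of a nonnegative density.

Let $a\neq0$, and suppose that $X_{t_0}$ has a single node. We claim that $\|\omega_a(t)\|$ stays bounded, and bounded away from $0$, as $t\to t_0$.

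For the lower bound, $a$ does not vanish identically on $X_{t_0}$ because $e<d$. It suffices to integrate over a small neighbourhood of a smooth point where $a\ne0$.

For the upper bound, only a neighbourhood of the node matters. By the Morse lemma with parameters, $X_t$ is given there by $y_0^2+\dots+y_n^2=\varepsilon(t)$, with $|y|<1$. By symmetry we may restrict to the part where $|y_0|=\max_i|y_i|$. On that part the projection to $y'=(y_1,\dots,y_n)$ is at most two-to-one, we have $|y'|^2\le n|y_0|^2$, and $\omega_a$ is a uniformly bounded multiple of $\dd y_1\wedge\dots\wedge\dd y_n/y_0$. The integral is thus at most a constant times $\int_{|y'|<1}|y'|^{-2}\,\dd\mathrm{vol}$, which is finite as $n\ge2$. This proves the claim.

By Riemann's extension theorem, $a\mapsto\omega_a$ extends across the one-nodal locus and remains injective on each fibre there. By Proposition \ref{chart}(i), it is then an isomorphism outside codimension two. Hartogs' theorem extends both it and its inverse to $N$.
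\end{prv}

\subsection{Differentiation under the integral sign}\label{diff}

\begin{prop}\label{exact}
Let $\xi\in T_zN$ satisfy $\dd p(\xi)=0$, and put $g=\partial_\xi f_t\in A_d$. For every $a\in A_e$ there is $b\in A_e$ such that $(ag+bf)\,\Omega/f^2$ has zero class in $H^{n+1}(\PP-X_f,\C)$.
\end{prop}

\begin{prv}
View $\omega_a$ as a holomorphic map $N\to H$. Since $\dd p(\xi)=0$, the derivative $\partial_\xi\omega_a$ lies in $F^n_z$. By Lemma \ref{ext}, it equals $\omega_b(z)$ for some $b\in A_e$.

Let $\gamma$ be an $(n+1)$-cycle in $\PP-X_f$. It is compact, so after shrinking the ball $N$ it avoids every $X_t$. Through the residue isomorphism, integration over $\gamma$ is a flat linear form on $\V_\C|_{N^\circ}$. As $N^\circ$ is connected, this is a single linear form $\ell$ on $H$, and
\[\ell(\omega_u(t))=\int_\gamma\frac{u\,\Omega}{f_t}\qquad(u\in A_e,\ t\in N^\circ).\]
Both sides are holomorphic on $N$, so the identity holds on $N$. Applying $\ell$ to $\partial_\xi\omega_a=\omega_b(z)$ gives
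\[-\int_\gamma\frac{ag\,\Omega}{f^2}=\int_\gamma\frac{b\,\Omega}{f}.\]
Hence all periods of $(ag+bf)\,\Omega/f^2$ vanish.
\end{prv}

\section{Macaulay's theorem on a hyperplane section}\label{sec3}

We choose coordinates adapted to $X_f$ (\ref{coord}); they will serve again in Section \ref{sec4}. We then prove the injectivity property needed for step (c) (\ref{inj}).

\subsection{A complete intersection inside the Jacobian ideal}\label{coord}

By Bertini's theorem we may assume that $f(0,x_1,\dots,x_{n+1})$ defines a smooth hypersurface of $\mathbb P^n$. From now on $f_i$ denotes $\partial_if$. The sequence $x_0,f_1,\dots,f_{n+1}$ has no common zero in $\PP$, so it is regular, in any order. Put
\[B=A/(f_1,\dots,f_{n+1}),\qquad R=B/x_0B .\]
Then $x_0$ is not a zero divisor in $B$, and $A/J=B/f_0B$. The scheme $\Sigma$ lies in the chart $x_0=1$, so a form $h$ belongs to $I$ if and only if $x_0^rh\in J$ for some $r$.

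The ring $R$ is the Jacobian ring of the smooth hyperplane section. Put $\sigma=(n+1)(d-2)$. Macaulay's theorem \cite[Ch.~6]{Vo} states that the pairings $R_i\times R_{\sigma-i}\to R_\sigma\simeq\C$ are perfect. Consequently,
\begin{equation}\label{mac}
u\in R_i,\quad uR_j=0,\quad j\ge0,\quad i+j\le\sigma\quad\Longrightarrow\quad u=0 .
\end{equation}

\subsection{Injectivity of the multiplication}\label{inj}

Assume here that $[f]$ is transversal. Then $x_0A_d$ maps onto $H^0(\OO_\Sigma(d+1))$, so that $A_{d+1}=I_{d+1}+x_0A_d$. In particular,
\begin{equation}\label{onto}
I_{d+1}\to R_{d+1}\quad\text{is surjective.}
\end{equation}

\begin{lem}\label{socle}
Let $g\in A_m$ with $m\le\sigma-4$. If $gA_1\subset J$, then $g\in J$.
\end{lem}

\begin{prv}
We compute in $B$. Write $x_ig=a_if_0$ with $a_i\in B_{m-d+2}$, for $0\le i\le n+1$. The element $x_ia_0-x_0a_i$ is killed by $f_0$, hence by $J$. It is then killed by $I$, since $x_0$ is not a zero divisor. Reducing modulo $x_0$ and using \eqref{onto}, we get $a_0x_iR_{d+1}=0$ for all $i$, that is, $a_0R_{d+2}=0$.

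As $(m-d+2)+(d+2)\le\sigma$, \eqref{mac} shows that $a_0=x_0c$ for some $c\in B$. Cancelling $x_0$ in $x_0g=x_0cf_0$ gives $g=cf_0$.
\end{prv}

\begin{coro}\label{mult}
If $g\in A_d$ and $gA_e\subset J$, then $g\in J$.
\end{coro}

\begin{prv}
This is trivial for $e=0$. Otherwise $(n-1)d\ge d\ge n+3$, and the inequality $(n-1)d\ge n+3$ is equivalent to $d+e-1\le\sigma-4$. So for $0\le j<e$, Lemma \ref{socle} shows that $gA_{j+1}\subset J$ implies $gA_j\subset J$. Descend from $j=e-1$ to $j=0$.
\end{prv}

\section{Reduction of the pole order and local Torelli on the strata}\label{sec4}

For a smooth hypersurface, Griffiths' reduction works because every relation among the $f_i$ is a combination of the trivial ones. This fails when $X_f$ is singular. However, a local computation (\ref{weights}) shows that the particular relations met during the reduction are still trivial (\ref{pole}). The theorem follows (\ref{end}).

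\subsection{A lemma on simple singularities of even dimension}\label{weights}

Let $\varphi:(\C^{n+1},0)\to(\C,0)$ be an equation of a simple singularity. In suitable coordinates $y_i$ it is weighted homogeneous of degree $1$, with weights $w_i$. Indeed the normal forms are weighted homogeneous, and a unit factor $u$ is absorbed by the change $y_i\mapsto u^{w_i}y_i$. Put $s=\sum w_i$. For the types $A_k$, $D_k$, $E_6$, $E_7$, $E_8$, the normal forms give respectively
\[s-\frac n2=\frac1{k+1},\quad\frac1{2k-2},\quad\frac1{12},\quad\frac1{18},\quad\frac1{30}.\]
In all cases $s>n/2$. Below, $\Omega^j$ denotes the germs of holomorphic $j$-forms.

\begin{lem}\label{loc}
Let $m$ be an integer, and let $\beta\in\Omega^n$ and $\theta\in\Omega^{n+1}$ satisfy
\[\dd\varphi\wedge\beta=\varphi\,\theta,\qquad \dd\beta-m\theta\in\dd\varphi\wedge\Omega^n .\]
Then $\theta\in\dd\varphi\wedge\Omega^n$.
\end{lem}

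\begin{prv}
Let $E=\sum w_iy_i\,\partial/\partial y_i$. Since $E\varphi=\varphi$, we have $\dd\varphi\wedge(\beta-\iota_E\theta)=0$. The partial derivatives of $\varphi$ form a regular sequence, so $\beta=\iota_E\theta+\dd\varphi\wedge\alpha$ for some $\alpha\in\Omega^{n-1}$. Hence $\dd\beta=L_E\theta-\dd\varphi\wedge\dd\alpha$, and the class of $\theta$ in $M=\Omega^{n+1}/\dd\varphi\wedge\Omega^n$ is killed by $L_E-m$.

The space $M$ is the Milnor algebra times $\dd y$, and $L_E$ multiplies each monomial form by its weight. The weights in the Milnor algebra lie between $0$ and the weight $\sum(1-2w_i)$ of the Hessian, which spans the socle. The eigenvalues of $L_E$ on $M$ therefore lie in $[s,\,n+1-s]$. This interval lies strictly between the consecutive integers $n/2$ and $n/2+1$. So $L_E-m$ is invertible on $M$.
\end{prv}

\subsection{Exact forms with a double pole}\label{pole}

Let $[f]\in U$, with coordinates as in \ref{coord}. For a vector field $v=\sum v_i\partial_i$ we write $\dv v=\sum\partial_iv_i$. Let $\Theta_m$ be the space of vector fields on $\C^{n+2}$ with coefficients in $A_{md-n-1}$.

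\begin{lem}\label{syz}
Let $v\in\Theta_m$ satisfy $v(f)=0$ and $\dv v\in I$. Then $v$ is a sum of fields $b\,(f_j\partial_i-f_i\partial_j)$ with $b\in A_{(m-1)d-n}$.
\end{lem}

\begin{prv}
On the chart $x_0=1$, put
\[\varphi=f(1,x_1,\dots,x_{n+1}),\qquad w=\sum_{i\ge1}(v_i-x_iv_0)\,\partial_i,\qquad c=-d\cdot v_0 .\]
The relation $v(f)=0$ and Euler's identities for $f$ and $v_0$ give
\begin{gather*}
w(\varphi)=-v_0f_0-v_0\sum_{i\ge1}x_if_i=c\,\varphi,\\
\dv w=\sum_{i\ge1}\partial_iv_i-(n+1)v_0-\bigl((md-n-1)v_0-\partial_0v_0\bigr)=\dv v+mc .
\end{gather*}

We claim that $c$ lies in the ideal $(\partial_1\varphi,\dots,\partial_{n+1}\varphi)$. This ideal has finite colength, so the claim can be checked in the analytic local ring at each critical point of $\varphi$. Where $\varphi\neq0$, it follows from $c=w(\varphi)/\varphi$. Where $\varphi=0$, we are at a simple singularity of $X_f$. There $\varphi=E\varphi$ lies in the ideal of its partial derivatives, hence so does $\dv v\in I$. With $\nu=\dd x_1\wedge\dots\wedge\dd x_{n+1}$, Lemma \ref{loc} applies to $\beta=\iota_w\nu$ and $\theta=c\,\nu$, and proves the claim.

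Homogenizing, $x_0^rv_0=0$ in $B$ for some $r$, so $v_0=0$ in $B$. Write $v_0=\sum_{j\ge1}b_jf_j$. Then $v-\sum_{j\ge1}b_j(f_j\partial_0-f_0\partial_j)$ is a relation among $f_1,\dots,f_{n+1}$ alone. These form a regular sequence, so it is a combination of trivial relations.
\end{prv}

\begin{prop}\label{red}
Let $h\in I_{d+e}$. If $h\,\Omega/f^2$ has zero class in $H^{n+1}(\PP-X_f,\C)$, then $h\in J$.
\end{prop}

\begin{prv}
The variety $\PP-X_f$ is smooth and affine, so its cohomology is computed by global algebraic forms \cite{Gro}. Every algebraic $n$-form on it can be written $\iota_\E\iota_v\dd x/f^m$ with $m\ge1$ and $v\in\Theta_m$ \cite[\S2]{Gr69}. By Cartan's formula, the differential of this form is $-\dv(v/f^m)\,\Omega$. Therefore
\begin{equation}\label{prim}
\frac h{f^2}=\dv\frac v{f^m},\qquad\text{that is,}\qquad f^{m-1}h=f\dv v-m\,v(f),
\end{equation}
for some $m\ge1$ and $v\in\Theta_m$. Take $m$ minimal. If $m=1$ then $h\in J$, since $f\in J$.

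Suppose $m\ge2$. By \eqref{prim}, $v(f)=qf$ with $q\in A_{md-n-2}$. The function $q/f^m$ is homogeneous of degree $-(n+2)$, so $\dv(q\,\E/f^m)=0$. Replacing $v$ by $v-(q/d)\,\E$, we may thus assume that $v(f)=0$. Then \eqref{prim} gives $\dv v=f^{m-2}h\in I$, and Lemma \ref{syz} applies. For each of the resulting summands of $v$ we have
\[\dv\frac{b\,(f_j\partial_i-f_i\partial_j)}{f^m}
=\frac{f_j\,\partial_ib-f_i\,\partial_jb}{f^m}
=\frac1{m-1}\,\dv\frac{(\partial_jb)\,\partial_i-(\partial_ib)\,\partial_j}{f^{m-1}},\]
and the last numerator belongs to $\Theta_{m-1}$. This contradicts the minimality of $m$.
\end{prv}

\subsection{Proof of Theorem \ref{main}}\label{end}

By Proposition \ref{lift}, the action lifts to $\wt U=[U'/G]$. It preserves each $\wt{U(k)}$ because $\tau$ is invariant.

Let $z\in U'$ lie over a transversal $[f]$. By Proposition \ref{chart}, the stratum $Z'$ is smooth at $z$ and $T_zZ'=I_d/\C f$. Under this identification the tangent space of the orbit is $J_d/\C f$, since $J_d$ is spanned by the $x_if_j$. The period map is invariant on $U'(0)$, hence also near $z$ by continuity. So $J_d/\C f$ is contained in the kernel of $\dd p$.

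Conversely, let $\xi\in T_zZ'$ satisfy $\dd p(\xi)=0$, and put $g=\partial_\xi f_t\in I_d$. Let $a\in A_e$. Proposition \ref{exact} provides $b$ such that $(ag+bf)\,\Omega/f^2$ has zero class. The numerator lies in $I_{d+e}$, so it lies in $J$ by Proposition \ref{red}. Hence $ag\in J$ for every $a\in A_e$, and Corollary \ref{mult} gives $g\in J_d$. Thus $\xi$ is tangent to the orbit.\hfill$\Box$

\end{document}
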